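\documentclass[reqno,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\spt}{\operatorname{spt}}

\title{Sharp Parameter Conditions for the Kernel-Density-Estimator Minimizing Movement Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

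\begin{document}
\maketitle

\begin{abstract}
Flei{\ss}ner's Kernel-Density-Estimator Minimizing Movement Scheme (KDE-MM-Scheme) approximates Wasserstein gradient flows
\[
\partial_t u-\nabla\cdot\Big(u\,\Big|\nabla\frac{\delta\phi}{\delta u}\Big|^{q-2}\nabla\frac{\delta\phi}{\delta u}\Big)=0,\qquad q\in(1,+\infty),
\]
by $n$ particles with bandwidth $h$ and time step size $\tau$. For a wide class of second order equations, in every dimension $d$ and for every $q$, we prove that the scheme is strongly consistent as $\tau\downarrow0$ whenever
\[
nh^d\to+\infty\qquad\text{and}\qquad h^{\max\{2,q\}}/\tau\to0 .
\]
One-dimensional counterexamples show that neither condition can be weakened. For $q=2$, the required number of particles drops from $n\gg\tau^{-4d-6}$ to $n\gg\tau^{-d/2}$.

If $q=2$, the minimum problems are solved exactly and the initial particles are independent, then the second condition can be omitted on $\R^d$, and on bounded domains with a penalized boundary. This includes $\tau=0$. In particular, the deterministic blob method converges almost surely for the heat equation and for all porous medium equations, from every initial density of finite energy, as soon as $h\to0$ and $nh^d\to+\infty$.
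\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p,q\in(1,+\infty)$ be conjugate exponents and $j_q(v):=|v|^{q-2}v$. We consider the equation
\begin{equation}\label{eq:pde}
\partial_t u-\nabla\cdot\Big(u\,j_q\big(\nabla F'(u)+\nabla V+\nabla W*u\big)\Big)=0\quad\text{in }(0,+\infty)\times\Omega
\end{equation}
for a probability density $u$, with no flux through $\partial\Omega$. For $q=2$ and $V=W=0$ it is the heat equation if $F(s)=s\log s$ and the porous medium equation if $F(s)=s^m/(m-1)$, $m>1$. Other values of $q$ give doubly nonlinear equations. By \cite{JKO,AGS}, \eqref{eq:pde} describes the steepest descent of
\begin{equation}\label{eq:energy}
\bar\phi(u):=\int_{\R^d}\Big(F(u)+Vu+\frac12(W*u)u\Big)\dd x
\end{equation}
among densities on $\Omega$, with respect to the Wasserstein distance $\W_p$.

\subsection{The KDE-MM-Scheme}

A configuration $Z=(z_1,\dots,z_n)$, a kernel $\K$ and a bandwidth $h$ determine the Kernel Density Estimator
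\[
u_Z:=\frac1n\sum_{i=1}^n\K_h(\cdot-z_i),\qquad \K_h:=h^{-d}\K(\cdot/h).
\]
One step of the scheme introduced in \cite{F23} replaces $Y$ by an approximate minimizer of
\[
Z\mapsto\bar\phi(u_Z)+\frac1{p\tau^{p-1}}\cdot\frac1n\sum_{i=1}^n|z_i-y_i|^p .
\]
The main theorem of that paper, \cite[Thm.~4.3]{F23}, gives almost sure convergence for i.i.d.\ initial data under two hypotheses on the parameters: $h=o(\tau^p)$, and an abstract lower bound for the discrete slopes. The limit solves the equation if, in addition, a chain rule holds. The slope bound is verified in \cite[Thm.~4.10]{F23} for \eqref{eq:pde} with $q=2$ and $V=W=0$, under conditions that include
\begin{equation}\label{eq:old}
h=o(\tau^2),\qquad n\gg\tau^{-6}h^{-2d}\log(1/h).
\end{equation}

\subsection{The Sharp Selection of Parameters}

We determine how the three parameters have to be related. The standing hypotheses are in Assumption \ref{ass}. They require no convexity of $\Omega$, $V$ or $W$, and no displacement convexity.

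\begin{itemize}
\item For every $q\in(1,+\infty)$, the scheme converges as $\tau\downarrow0$ if
\begin{equation}\label{eq:sharp}
nh^d\to+\infty,\qquad h^{\max\{2,q\}}/\tau\to0 .
\end{equation}
The slope bound is proved rather than assumed, and so is the chain rule if $\inf_{s\ge1}sF''(s)>0$. The minimization errors may be as large as in \cite{F23}.

(see Theorem \ref{thm:main})

\item For $q=2$, exact minimizers and i.i.d.\ initial data, no relation between $\tau$ and $h$ is needed, provided that $\Omega=\R^d$ or the constraint $z_i\in\bar\Omega$ is replaced by a penalty. The continuous-time particle system is included.

(see Theorem \ref{thm:exact})

\item In dimension one, the first statement fails for every $q$ and every sequence of parameters that violates \eqref{eq:sharp}.

(see Theorem \ref{thm:sharp})
\end{itemize}

Under \eqref{eq:sharp} a particle may move much less than $h$ in one step. The particle distance then cannot be exchanged for $\W_p$ as in \cite{F23}. Moreover, the particle energy has spurious critical points at which $u_Z$ oscillates on the scale $h$. We exclude them by the identity
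\begin{equation}\label{eq:idea}
h^2\sum_i\Delta_{z_i}\bar\phi(u_Z)=-h^2\int F''(u_Z)|\nabla u_Z|^2\dd x+o(1),
\end{equation}
valid when $nh^d\to+\infty$, which says that oscillating configurations are unstable. A minimization step detects this instability if $\tau$ is not too small. If $\tau$ is very small and $q=2$, the instability expands volume in configuration space, so that random initial data avoid it. Once oscillations are excluded, a compactness lemma going back to Allard identifies the limiting pressure.

\textsf{Plan of the paper.} Section \ref{sec:lit} compares the results with earlier work. Section \ref{sec:gf} treats the slope and the chain rule for the limiting energy, and Section \ref{sec:kde} treats the initial data. Section \ref{sec:var} defines the scheme and studies the variations of the particle energy. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:exact} and \ref{sec:sharp}.

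\section{Particle Approaches from the Literature}\label{sec:lit}

For $q=2$, the KDE-MM-Scheme is an implicit time discretization of a blob method. Oelschl\"ager \cite{Oel} treated the quadratic porous medium equation in continuous time under $nh^d\to+\infty$, assuming a positive and sufficiently regular solution. Lions and Mas-Gallic \cite{LMG} passed to the limit $h\to0$ in the corresponding nonlocal equation by combining entropy dissipation with a commutator estimate. This approach was developed for other energies in \cite{CCP,CEW,CJT,CESW}, and our commutator is of the same type. The particle results in \cite{CEW} and, for the heat equation, in \cite{CESW} require $n$ to be exponentially large in a power of $1/h$.

Two recent papers reach the regime $nh^d\to+\infty$, both for $q=2$ on $\R^d$. Deng, Gangbo and Wang \cite{DGW} prove $\Gamma$-convergence of the energies and convergence of the implicit particle scheme to the JKO scheme for a \emph{fixed} time step size. Kim and Park \cite{KP} treat particles with Brownian noise in continuous time, for $F(s)=s^m/(m-1)$ with $m\ge2$, by a modulated free energy. They obtain rates for positive viscosity. They reach the inviscid equation, and also $m=+\infty$, through suitably chosen sequences of viscosities and initial data. Their error term already combines the initial $n$-particle entropy with $(nh^{d+2})^{-1}$, and Step 1 of the proof of Theorem \ref{thm:exact} is a pathwise counterpart of this balance. Our results give no rates. On the other hand, they allow $\tau\to0$, need neither noise nor regularized data, and include $1\le m<2$. Theorem \ref{thm:main} also covers boundaries and all $q$.

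Our passage to the limit follows the strategy of Sandier and Serfaty \cite{SS} in the time-discrete form of \cite{F19}. In dimension one, where particles are ordered, this strategy has been applied to other particle energies, see \cite{Lei} for general $p$ and \cite{MS} for Riesz interactions. A lower bound on the time step size also occurs for the JKO scheme on a fixed grid, where the mesh size has to be $o(\tau)$ \cite{HS}. Our counterexample reduces to a nearest-neighbour chain of the kind studied in \cite{FKS}.

\section{Gradient Flows and Kernel Density Estimation}

\begin{assumption}\label{ass}
We set $w(s):=s+F^+(s)$ and assume the following throughout.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega=\R^d$, or $\Omega$ is open and bounded with Lipschitz boundary.
\item $F\in C([0,+\infty))\cap C^2((0,+\infty))$, $F(0)=0$, $F''>0$, and $F(s)/s\to+\infty$ as $s\to+\infty$.
\item $V,W:\R^d\to\R$ are bounded and Lipschitz, and $W$ is even.
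\item\label{A4} $\K$ is a Lipschitz probability density supported in $\{|x|\le1\}$, and for some $\beta\in[0,1]$
\[
|\nabla\K|^2\le C\K^\beta\ \text{ a.e.\ on }\{\K>0\},\qquad s^\beta t^{2-\beta}F''(s)\le Cw(t)\quad(0<s\le t,\ t\ge1).
\]
\end{enumerate}
\end{assumption}

If the particles are confined to a bounded $\Omega$, locally Lipschitz potentials are covered after a cut-off. For $F(s)=s^m/(m-1)$ with $m\ge2$, \ref{A4} holds with $\beta=0$ for every Lipschitz kernel. For $1<m<2$ and for $F(s)=s\log s$, it holds with $\beta=1$ for every $C^{1,1}$ kernel. All these examples also satisfy
\begin{equation}\label{eq:B}
\inf_{s\ge1}sF''(s)>0,
\end{equation}
which will be used only for the chain rule.

The pressure $L_F(s):=sF'(s)-F(s)$, $L_F(0):=0$, is continuous and strictly increasing. It is unbounded, because $(F(s)/s)'=L_F(s)/s^2$. For $s\le t$ and $t\ge1$, \ref{A4} gives $L_F'(s)=sF''(s)\le Cw(t)/t$. Hence $L_F\le Cw$ and $sw'(s)\le Cw(s)$. Thus $w$ is convex and increasing, and for some integer $r\ge2$
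\begin{equation}\label{eq:doubling}
w(\lambda s)\le\lambda^rw(s)\quad(\lambda\ge1),\qquad w(s)\le C(s+s^r).
\end{equation}
Integrating the bound for $F''$ gives $|F'(s)|\le C\frac{w(t)}t\big(1+\log\frac ts\big)$. Consequently
\begin{gather}
|F(a)-F(b)|+|L_F(a)-L_F(b)|\le Cw(t)\sqrt{|a-b|/t}\qquad(a,b\in[0,t],\ t\ge1),\label{eq:holder}\\
F^-(s)\le Cs\big(1+\log^+(1/s)\big)\le C\big(s(1+|x|)+e^{-|x|/2}\big)\qquad(s>0,\ x\in\R^d).\label{eq:carleman}
\end{gather}

\subsection{Gradient Flows in $(\mathcal P_p(\R^d),\W_p)$}\label{sec:gf}

We identify absolutely continuous measures with their densities. On $\mathcal P_p(\R^d)$ we set $\phi:=\bar\phi$ for densities vanishing outside $\Omega$, and $\phi:=+\infty$ otherwise.

A sequence of probability densities on $\R^d$ is called \emph{tame} if $\int(w(u_k)+|x|^pu_k)\dd x$ is bounded. Tame sequences are weakly relatively compact in $L^1$. We write $u_k\rightharpoonup u$ if the sequence is tame and converges weakly in $L^1$. In that case $\bar\phi(u)\le\liminf\bar\phi(u_k)$, since $F$ is convex and \eqref{eq:carleman} controls the tails of $F^-(u_k)$.

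For $\xi\in C_c^\infty(\Omega;\R^d)$ we define the first variation and its norm by
\[
\Lambda_u(\xi):=\int\Big(-L_F(u)\nabla\cdot\xi+u\,\xi\cdot\nabla(V+W*u)\Big)\dd x,\qquad
\Sl(u):=\sup_{\|\xi\|_{L^p(u)}\le1}\Lambda_u(\xi),
\]
with $\Sl:=+\infty$ where $\phi=+\infty$. If $\phi(u)<+\infty$, then by duality $\Sl(u)$ is finite exactly when $L_F(u)\in W^{1,1}(\Omega)$ and
\[
\zeta_u:=\frac{\nabla L_F(u)}u+\nabla V+\nabla W*u\in L^q(u;\R^d),
\]
and then $\Sl(u)=\|\zeta_u\|_{L^q(u)}$.

A locally absolutely continuous curve $(u_t)_{t\ge0}$ has a metric derivative $|u'|$ and a tangent field $v$. They satisfy $\|v_t\|_{L^p(u_t)}=|u'|(t)$ for a.e.\ $t$, and $\partial_tu+\nabla\cdot(uv)=0$ in distributions on $(0,+\infty)\times\R^d$ \cite[Thm.~8.3.1]{AGS}. We call the curve a \emph{weak solution} of \eqref{eq:pde} if $\Sl(u_t)<+\infty$ and $v_t=-j_q(\zeta_{u_t})$ for a.e.\ $t$. This includes the no-flux condition, as test functions need not vanish on $\partial\Omega$.

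The next lemma is a version of Allard's strong constancy lemma \cite{All}; see also \cite{DPR} for the argument.

\begin{lemma}[Compactness of the pressure]\label{lem:allard}
Let $u_k\rightharpoonup u$. Suppose that for every compact $D\subset\Omega$ there are $C$ and $\epsilon_k\to0$ such that
\[
|\Lambda_{u_k}(\xi)|\le C\|\xi\|_\infty+\epsilon_k\|\nabla\xi\|_\infty\qquad\text{whenever }\spt\xi\subset D .
\]
Then $L_F(u_k)\to L_F(u)$ in $L^1_{\rm loc}(\Omega)$, and $\Lambda_{u_k}(\xi)\to\Lambda_u(\xi)$ for every $\xi$.
\end{lemma}

\begin{proof}
Let $0\le\chi\in C_c^\infty(\Omega)$, $D:=\spt\chi$ and $f_k:=\chi L_F(u_k)\ge0$. Since $L_F(u_k)$ is bounded in $L^1$, the hypothesis applied to $\chi\xi$ gives
\[
\Big|\int f_k\nabla\cdot\xi\Big|\le C\max_D|\xi|+o(1)\max_D|\nabla\xi|
\]
for all smooth $\xi$. By the Hahn--Banach and Riesz theorems, $\nabla f_k=a_k+\nabla\cdot B_k$ with measures $a_k,B_k$ on $D$ such that $|a_k|(D)\le C$ and $|B_k|(D)\to0$. If $\Phi$ is the fundamental solution of the Laplacian, then
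\[
f_k=\nabla\Phi*a_k+r_k,\qquad r_k:=\nabla^2\Phi*B_k .
\]
The first term is relatively compact in $L^1_{\rm loc}$, because $\nabla\Phi\in L^1_{\rm loc}$. In particular $r_k\in L^1_{\rm loc}$. Clearly $r_k\to0$ in distributions. The Calder\'on--Zygmund weak $(1,1)$ estimate, applied to mollifications of $B_k$, shows that $r_k\to0$ in measure as well.

Since $f_k\ge0$, we have $r_k^-\le|\nabla\Phi*a_k|$, so $r_k^-\to0$ in $L^1_{\rm loc}$ by Vitali's theorem. Testing $|r_k|=r_k+2r_k^-$ against a cut-off function gives $r_k\to0$ in $L^1_{\rm loc}$.

Thus $L_F(u_k)$ is relatively compact in $L^1_{\rm loc}(\Omega)$. If a subsequence converges a.e., then so does $u_k$, and the limit of $u_k$ must be $u$. This proves the first claim. The second follows because $\nabla W*u_k\to\nabla W*u$ pointwise and boundedly.
\end{proof}

The results of \cite{F23} are expressed by the relaxed slope $|\partial^-\phi|(u)$. This is the infimum of $\liminf|\partial\phi|(u_k)$ over sequences of bounded energy with $\W_p(u_k,u)\to0$, where $|\partial\phi|(u):=\limsup_{\nu\to u}(\phi(u)-\phi(\nu))^+/\W_p(u,\nu)$. Nothing is lost by working with $\Sl$.

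\begin{proposition}[Relaxed slope]\label{prop:relaxed}
If $\Omega$ is bounded and $\phi(u)<+\infty$, then $|\partial^-\phi|(u)=\Sl(u)$.
\end{proposition}

\begin{proof}
The derivative of $\phi$ along the flow of $\xi\in C_c^\infty(\Omega;\R^d)$ is $\Lambda_u(\xi)$, by a change of variables and \eqref{eq:doubling}. Hence $|\partial\phi|\ge\Sl$, and Lemma \ref{lem:allard} gives $|\partial^-\phi|\ge\Sl$.

For the converse, first let $u$ coincide on $\Omega$ with a Lipschitz function on $\R^d$ that lies between two positive constants. Let $T$ be the optimal map from $u$ to $\nu$. Convexity gives $\int(F(u)-F(\nu))\le\int(F'(u)-F'(u)\circ T)\,u$. The Lipschitz functions $F'(u)$, $V$ and $W$ are differentiable a.e., and $T\to\mathrm{id}$ in $L^p(u)$ as $\nu\to u$. By H\"older's inequality and dominated convergence,
\[
\phi(u)-\phi(\nu)\le\int\zeta_u\cdot(\mathrm{id}-T)\,u\dd x+o(\W_p(u,\nu)).
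\]
So $|\partial\phi|(u)\le\Sl(u)$. Approximating in $W^{1,q}(\Omega)$ and normalizing the mass, we obtain $|\partial^-\phi|(u)\le\Sl(u)$ for all $u\in W^{1,q}(\Omega)$ lying between two positive constants.

Finally let $\Sl(u)<+\infty$, with $u$ not constant. For small $\epsilon>0$ choose $0<a<b$ with $\int_\Omega(a-u)^+=\int_\Omega(u-b)^+=\epsilon$, and let $u_\epsilon$ be the truncation of $u$ to $[a,b]$ on $\Omega$. It is a density of the preceding kind, its energy is bounded, and $u_\epsilon\to u$ in $L^1$. Since $\nabla L_F(u_\epsilon)/u_\epsilon=1_{\{a<u<b\}}\nabla L_F(u)/u$, dominated convergence gives $\Sl(u_\epsilon)\to\Sl(u)$. A diagonal argument concludes the proof.
\end{proof}

Chain rules without displacement convexity were obtained in \cite{CS}. We need the following version on Lipschitz domains.

\begin{proposition}[Chain rule]\label{prop:chain}
Assume \eqref{eq:B}. Let $(u_t)$ be absolutely continuous on $[0,T]$ with tangent field $v$, with bounded energy and with $\int_0^T(|u'|^p+\Sl(u_t)^q)\dd t<+\infty$. Then
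\begin{equation}\label{eq:chain}
\phi(u_t)-\phi(u_0)=\int_0^t\!\!\int\zeta_{u_s}\cdot v_s\,u_s\dd x\dd s\qquad\text{for all }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
The terms with $V$ and $W$ are handled by mollifying these functions, so let $V=W=0$. Then $a:=u|v|^p$ and $b:=u|\zeta_u|^q$ are integrable on $(0,T)\times\Omega$. Let $G\in C^2([0,+\infty))$ with $G(0)=0$ and $\spt G''\subset[2\delta,1/\delta]$. We claim that for Lipschitz $\eta$ with compact support in $\Omega$,
\begin{equation}\label{eq:localchain}
\int\eta\,\big(G(u_t)-G(u_0)\big)\dd x=\int_0^t\!\!\int\nabla\big(\eta\,G'(u)\big)\cdot uv\dd x\dd s .
\end{equation}
This identity holds for the spatial mollifications $u_\epsilon$ and $(uv)_\epsilon$ in place of $u$ and $uv$.

Consider a point with $2\delta\le u_\epsilon(x)\le1/\delta$, and let $\theta$ be the fraction of $B:=B_\epsilon(x)$ on which $u<\delta$. By \eqref{eq:B}, $|\nabla(u\vee\delta)|\le Cu|\zeta_u|$. Writing $u=u\vee\delta-(\delta-u)^+$ and using H\"older's inequality, we get
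\[
|\nabla u_\epsilon(x)|\le Cu_\epsilon(x)^{1/p}b_\epsilon(x)^{1/q}+C\theta/\epsilon .
\]
The function $f:=(u\vee\delta)^{1/q}-\delta^{1/q}$ satisfies $|\nabla f|^q\le Cb$ and vanishes where $u<\delta$. Also $\fint_Bf^q\ge c>0$, since $u_\epsilon(x)\ge2\delta$. Poincar\'e's inequality therefore yields $\theta\le C\epsilon(\fint_Bb)^{1/q}$.

It follows that $|\nabla G'(u_\epsilon)|^q\le C\fint_Bb$. So $\nabla G'(u_\epsilon)$ converges weakly to $\nabla G'(u)$ in $L^q((0,T)\times\spt\eta)$. Let $\vartheta\in C_c([0,+\infty))$ equal $1$ on $[0,1/\delta]$. As $|(uv)_\epsilon|^p\le u_\epsilon^{p-1}a_\epsilon$, the fields $\vartheta(u_\epsilon)(uv)_\epsilon$ converge strongly in $L^p$. This proves \eqref{eq:localchain}.

Near a boundary point, write $\Omega=\{x_d>\varphi(x')\}$ and apply the measure preserving bi-Lipschitz map $x\mapsto(x',x_d-\varphi(x'))$. The continuity equation on $\R^d$ admits Lipschitz test functions, so it is carried along by this map. Adding the mirror image gives a solution in a full neighbourhood, with the same integrability and Sobolev properties. Applying \eqref{eq:localchain} to it with an even $\eta$ shows that \eqref{eq:localchain} holds for cut-off functions at the boundary too. A partition of unity, or an exhaustion if $\Omega=\R^d$, now gives
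\[
\int\big(G(u_t)-G(u_0)\big)\dd x=\int_0^t\!\!\int\frac{G''(u)}{F''(u)}\,\zeta_u\cdot v\,u\dd x\dd s .
\]
Let $0\le G''\uparrow F''$ with $G'(1)=F'(1)$. Then $|G(s)|\le C(s+|F(s)|)$, and dominated convergence gives \eqref{eq:chain}.
\end{proof}

\subsection{Kernel Density Estimators as Recovery Sequences}\label{sec:kde}

From now on $M:=nh^d$.

\begin{proposition}\label{prop:iid}
Let $X_1,X_2,\dots$ be i.i.d.\ with density $u^0\in\{\phi<+\infty\}$, and let $\hat u:=u_{(X_1,\dots,X_n)}$. If $h=h(n)\to0$ and $M\to+\infty$ along a sequence of sample sizes, then almost surely $\hat u\rightharpoonup u^0$ and $\bar\phi(\hat u)\to\phi(u^0)$.
\end{proposition}

\begin{proof}
Under these conditions, Devroye's theorem \cite{Dev} states that $\hat u\to u^0$ in $L^1$ almost surely. The $p$-th moments are bounded by the law of large numbers. With \eqref{eq:carleman}, this settles all terms of the energy except $\int F^+(\hat u)$.

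Put $a:=\K_h*u^0$ and $\rho:=(\hat u-4a)^+$. Then $\rho\to0$ in $L^1$. By \eqref{eq:doubling} and Jensen's inequality, $w(\hat u)\le C(\K_h*w(u^0)+\rho+\rho^r)$. By dominated convergence it suffices to prove that $\int\rho^r\to0$ almost surely.

Let $\nu$ be an independent Poisson variable with mean $2n$, and set
\[
\tilde u:=\frac1n\sum_{i\le\nu}\K_h(\cdot-X_i),\qquad\tilde\rho:=(\tilde u-4a)^+ .
\]
Then $\rho\le\tilde\rho$ outside an event of probability at most $e^{-cn}$. With $\lambda:=M/\|\K\|_\infty$, the summands of $\lambda\tilde u(x)$ lie in $[0,1]$. Hence $\E e^{\lambda\tilde u}\le e^{2(e-1)\lambda a}\le e^{4\lambda a}$, and $\E(\lambda\tilde\rho)^j\le j!$. Moreover all cumulants of $\lambda\tilde u$ are at most $2\lambda a$, so $\E(\lambda\tilde u)^j\le C_j\lambda a$ where $\lambda a\le1$. Together these bounds give $\E\tilde\rho^j\le C_jM^{1-j}a$.

Tile $\R^d$ by cubes $Q$ of side $h$ and put $I_Q:=\int_Q\tilde\rho^r$. By H\"older's inequality,
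\[
\sum_Q\E I_Q^j\le C_jh^{d(j-1)}M^{1-rj}=C_jn^{1-j}M^{j(1-r)} .
\]
For $j=1$ this tends to $0$. The $I_Q$ split into $3^d$ families of independent variables. So the cases $j=2$ and $j=4$ bound the fourth central moment of $\sum_QI_Q$ by $Cn^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{The KDE-MM-Scheme}

We consider sequences $n_k\to+\infty$, $h_k=h(n_k)\to0$ and $\tau_k\to0$, and usually omit the index $k$. In Sections \ref{sec:var}--\ref{sec:exact} we assume $M=nh^d\to+\infty$.

\subsection{Definition and Variations of the Particle Energy}\label{sec:var}

For $Z\in(\R^d)^n$ put $|Z|_p:=(\frac1n\sum_i|z_i|^p)^{1/p}$ and
\[
\bar E(Z):=\bar\phi(u_Z),\qquad E(Z):=\bar E(Z)+\frac1n\sum_iP_h(z_i).
\]
The function $P_h$ vanishes on $\bar\Omega$, and we allow two choices outside. The \emph{hard wall} is $P_h:=+\infty$. The \emph{soft wall} is $P_h:=P/h$ for a fixed $P\in C^2_b(\R^d)$ with $P\ge0$ and $\{P=0\}=\bar\Omega$. There is no wall if $\Omega=\R^d$.

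\begin{definition}[KDE-MM-Scheme]\label{def:scheme}
Let
\[
\Psi(\tau,Y,Z):=E(Z)+\frac{|Z-Y|_p^p}{p\tau^{p-1}},\qquad E_\tau(Y):=\min_Z\Psi(\tau,Y,Z).
\]
A discrete solution is a sequence $(Y^m)_{m\ge0}$ with
\[
\Psi(\tau,Y^{m-1},Y^m)\le E_\tau(Y^{m-1})+\gamma^{(m)},
\]
where the errors $\gamma^{(m)}\ge0$ satisfy $\sum_{m\le T/\tau}\gamma^{(m)}\to0$ as $k\to+\infty$, for every $T$. We set $Y(0):=Y^0$. For $t\in((m-1)\tau,m\tau]$ we set $Y(t):=Y^m$ and $\dot Y(t):=(Y^m-Y^{m-1})/\tau$.
\end{definition}

With the hard wall this is the scheme of \cite{F23}, except that we also admit $\gamma^{(m)}=0$ and particles on $\partial\Omega$. By \eqref{eq:carleman},
\begin{equation}\label{eq:coercive}
E(Z)\ge\bar E(Z)\ge\int w(u_Z)\dd x-C(1+|Z|_p),
\end{equation}
so the minimum defining $E_\tau$ is attained.

A sequence of configurations is \emph{tame} if $E(Z)+|Z|_p$ and $|Z|_p$ are bounded. We write $Z\rightharpoonup u$ if, in addition, $u_Z\rightharpoonup u$. In that case the empirical measures converge narrowly to $u$, the density $u$ vanishes outside $\Omega$, and $\phi(u)\le\liminf E(Z)$. Initial data are \emph{well prepared} if $Y^0\rightharpoonup u^0$ and $E(Y^0)\to\phi(u^0)$. By Proposition \ref{prop:iid}, i.i.d.\ samples from any $u^0\in\{\phi<+\infty\}$ are almost surely well prepared.

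Fix $Z$ and write
\[
u:=u_Z=\sum_i\kk_i,\qquad\kk_i:=\tfrac1n\K_h(\cdot-z_i),\qquad f^*(x):=\fint_{B_{4h}(x)}f .
\]
Integrands containing $F'(u)$ or $F''(u)$ are set to zero on $\{u=0\}$, where all $\nabla\kk_i$ vanish a.e.

At most $CMu^*(x)$ particles lie within $3h$ of $x$, since each of them contributes mass $1/n$ to $B_{4h}(x)$. We have $\kk_i\le C/M$ and, by \ref{A4}, $h^2|\nabla\kk_i|^2\le CM^{\beta-2}\kk_i^\beta$. H\"older's inequality therefore gives, for a.e.\ $y\in B_{2h}(x)$,
\begin{equation}\label{eq:pointwise}
\begin{gathered}
u(y)\le Cu^*(x),\qquad h^2\sum_i|\nabla\kk_i(y)|^2\le\frac CM\,u(y)^\beta u^*(x)^{1-\beta},\\
\Big(u(y)+h\sum_i|\nabla\kk_i(y)|\Big)^2\le Cu(y)^\beta u^*(x)^{2-\beta}.
\end{gathered}
\end{equation}
Put $A(x):=1+C_0\fint_{B_{8h}(x)}u$, with $C_0$ so large that $u\le A(x)$ and $u^*\le A(x)$ on $B_{4h}(x)$. By \eqref{eq:doubling} and Jensen's inequality, every measurable set $D$ satisfies
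\begin{equation}\label{eq:wA}
\int_Dw(A)\dd x\le C\Big(|D|+\int w(u)\dd x\Big).
\end{equation}
We measure oscillations on the scale $h$ by the two nonnegative functions
\[
\D_Z:=h^2F''(u)|\nabla u|^2,\qquad\J_Z:=F(u)^*-F(u^*).
\]
Below, $\nabla_i$ and $\Delta_i$ act on the variable $z_i$.

\begin{lemma}[Second variation]\label{lem:trace}
For fixed $n$ and $h$, the function $\bar E$ is $C^2$ with bounded first and second derivatives. Let $\chi\in C_c^\infty(\R^d;[0,1])$ or $\chi\equiv1$. Then along every tame sequence,
\[
h^2\sum_i\chi(z_i)\Delta_i\bar E(Z)=-\int\chi\,\D_Z\dd x+o(1).
\]
\end{lemma}

\begin{proof}
If $\K$ is smooth and $F\in C^2([0,+\infty))$, then $\mathsf F(Z):=\int F(u_Z)$ satisfies
\begin{equation}\label{eq:derivatives}
\nabla_i\mathsf F=-\int F'(u)\nabla\kk_i,\qquad\nabla_i\nabla_j\mathsf F=\int F''(u)\,\nabla\kk_i\otimes(\nabla\kk_j-\delta_{ij}\nabla u).
\end{equation}
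Mollification extends these formulas to Lipschitz $\K$. Now apply them to $F(\cdot+\epsilon)-F(\epsilon)$. By \ref{A4}, the integrands are bounded uniformly in $\epsilon$ and $Z$. They converge uniformly on $\{\kk_i\ge\delta\}$, and $|\{0<\kk_i<\delta\}|\to0$ as $\delta\to0$. So the integrals converge uniformly in $Z$. Hence $\mathsf F\in C^2$ and \eqref{eq:derivatives} holds.

The terms with $V$ and $W$ involve only convolutions of these Lipschitz functions with Lipschitz kernels. They are $C^2$ and contribute $O(1/(nh))$ to $\Delta_i\bar E$.

On $\spt\kk_i$ we have $|\chi(z_i)-\chi|\le h\|\nabla\chi\|_\infty$. So \eqref{eq:derivatives}, \eqref{eq:pointwise} and \ref{A4} give
\[
\Big|h^2\sum_i\chi(z_i)\Delta_i\bar E+\int\chi\,\D_Z\Big|\le C\Big(\frac1M+h\|\nabla\chi\|_\infty\Big)\int_Dw(A)+Ch,
\]
where $D:=\{u>0\}\cap(\spt\chi+B_h)$. If $\chi$ has compact support, \eqref{eq:wA} concludes the proof. If $\chi\equiv1$, we also use that $|\{u>0\}|\le|B_{R+h}|+CM|Z|_p^pR^{-p}$ for every $R>0$, whence $|D|/M\to0$.
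\end{proof}

\begin{definition}[Flat sequence]
A tame sequence of configurations is \emph{flat} if $\J_Z\to0$ in $L^1_{\rm loc}(\Omega)$.
\end{definition}

We write $F(a|b):=F(a)-F(b)-F'(b)(a-b)=\int_b^a(a-s)F''(s)\dd s$. Then
\begin{equation}\label{eq:bregman}
\J_Z(x)\le\fint_{B_{4h}(x)}F(u(y)|c)\dd y\quad\text{for all }c>0,\text{ with equality if }c=u^*(x).
\end{equation}

\begin{lemma}\label{lem:poincare}
A tame sequence with $\D_Z\to0$ in $L^1_{\rm loc}(\Omega)$ is flat.
\end{lemma}

\begin{proof}
Fix $x$ and $\epsilon\in(0,1)$. Define $c_0$ by $L_F(c_0)=L_F(u)^*(x)$, and let $c:=c_0\vee\epsilon A(x)$. For $a\le c$ we have $F(a|c)\le L_F(c)-L_F(a)$. For $c<a\le A(x)$ we have $F(a|c)\le\epsilon^{-1}(L_F(a)-L_F(c))$. In both cases
\[
F(a|c)\le\epsilon^{-1}|L_F(a)-L_F(c_0)|+L_F(\epsilon A(x)),
\]
and the last term is at most $C\epsilon w(A(x))$. On $B_{4h}(x)$, \ref{A4} gives $h|\nabla L_F(u)|\le C(w(A(x))\D_Z)^{1/2}$. By \eqref{eq:bregman} and the inequalities of Poincar\'e and Young,
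\[
\J_Z\le C\epsilon\,w(A)+C\epsilon^{-3}\D_Z^* .
\]
Integrate over a compact set and use \eqref{eq:wA}. Then let $k\to+\infty$ and afterwards $\epsilon\to0$.
\end{proof}

\begin{proposition}[First variation]\label{prop:first}
Let $Z\rightharpoonup u$ be flat.
\begin{enumerate}[label=(\roman*)]
\item For every compact $D\subset\Omega$, uniformly in $\xi$ with $\spt\xi\subset D$,
\[
\Big|\sum_i\xi(z_i)\cdot\nabla_i\bar E(Z)-\Lambda_{u_Z}(\xi)\Big|\le o(1)\|\nabla\xi\|_\infty .
\]
\item Put $\sigma(Z):=\frac1n\sum_{z_i\in\Omega}|n\nabla_i\bar E(Z)|^q$. Then $\Sl(u)^q\le\liminf\sigma(Z)$. If $\sigma(Z)$ is bounded, then $\Lambda_{u_Z}(\xi)\to\Lambda_u(\xi)$ for every $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The terms with $V$ and $W$ produce an error $O(h)\|\nabla\xi\|_\infty$. By \eqref{eq:derivatives} and an integration by parts, the remaining error is
\[
R:=-\sum_i\int F'(u_Z)H_i\dd y,\qquad H_i:=\nabla\cdot\big(\kk_i\,(\xi(z_i)-\xi)\big).
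\]
Here $\int H_i=0$ and $|H_i|\le C\|\nabla\xi\|_\infty(\kk_i+h|\nabla\kk_i|)$. In the $i$-th integral we subtract the constant $F'(u_Z^*(x))$ from $F'(u_Z)$ and average over $x\in B_h(z_i)$. Let $D'\subset\Omega$ be a compact neighbourhood of $D$. With $a:=u_Z(y)$ and $b:=u_Z^*(x)$, \eqref{eq:pointwise} gives
\[
|R|\le C\|\nabla\xi\|_\infty\int_{D'}\fint_{B_{2h}(x)}|F'(a)-F'(b)|\,a^{\beta/2}b^{1-\beta/2}\dd y\dd x .
\]
Let $I$ be the interval between $a$ and $b$. Then
\[
\tfrac12|F'(a)-F'(b)|^2=\int_b^a(F'(s)-F'(b))F''(s)\dd s\le F(a|b)\max_IF'' .
\]
Every $s\in I$ satisfies $a\le Cs$ and $s\le A(x)$, so $F''(s)a^\beta b^{2-\beta}\le Cw(A(x))$ by \ref{A4}. The Cauchy--Schwarz inequality and \eqref{eq:bregman} now yield
\[
|R|\le C\|\nabla\xi\|_\infty\Big(\int_{D'}w(A)\Big)^{1/2}\Big(\int_{D'}\J_Z\Big)^{1/2}=o(1)\|\nabla\xi\|_\infty .
\]

(ii) If $\sigma(Z)$ is bounded, then (i) verifies the hypothesis of Lemma \ref{lem:allard}, which gives $\Lambda_{u_Z}(\xi)\to\Lambda_u(\xi)$. For the first claim, pass to a subsequence attaining the lower limit, which we may assume finite. Then let $k\to+\infty$ in
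\[
\sum_i\xi(z_i)\cdot\nabla_i\bar E\le\sigma(Z)^{1/q}\Big(\frac1n\sum_i|\xi(z_i)|^p\Big)^{1/p}.\qedhere
\]
\end{proof}

\subsection{Consistency of the KDE-MM-Scheme}\label{sec:main}

The next proposition is the slope bound assumed in \cite[Thm.~4.3]{F23}, with the particle distance in place of $\W_p$.

\begin{proposition}[Slope bound]\label{prop:slope}
Assume \eqref{eq:sharp}. If $Y\rightharpoonup u$, then
\[
\liminf_{k\to+\infty}\frac{E(Y)-E_\tau(Y)}\tau\ge\frac1q\,\Sl(u)^q .
\]
\end{proposition}

\begin{proof}
Let $Z_s$ minimize $\Psi(s,Y,\cdot)$. De Giorgi's formula \cite[Thm.~3.1.4, Rem.~3.1.7]{AGS} reads
\[
\frac{E(Y)-E_\tau(Y)}\tau=\frac1q\int_0^1\Big(\frac{|Z_{\theta\tau}-Y|_p}{\theta\tau}\Big)^p\dd\theta .
\]
Fix $\theta\in(0,1)$, and put $s:=\theta\tau$ and $Z:=Z_s$. By Fatou's lemma it suffices to show that $\liminf(|Z-Y|_p/s)^p\ge\Sl(u)^q$.

We may pass to a subsequence with $|Z-Y|_p\le Cs$. As $E(Z)\le E(Y)$, we have $Z\rightharpoonup u$. For $z_i\in\Omega$, the Euler--Lagrange equation is $n\nabla_i\bar E(Z)=-j_p((z_i-y_i)/s)$, so that $\sigma(Z)\le(|Z-Y|_p/s)^p$. By Proposition \ref{prop:first}, it remains to prove that $Z$ is flat. Let $\chi\in C_c^\infty(\Omega;[0,1])$.

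\emph{Case $q\le2$.} Here $p\ge2$ and $h^2=o(s)$. For $z_i\in\Omega$, the second order condition for a minimum gives
\[
\Delta_i\bar E(Z)\ge-\frac{(d+p-2)|z_i-y_i|^{p-2}}{ns^{p-1}} .
\]
By H\"older's inequality, $\sum_i\chi(z_i)\Delta_i\bar E(Z)\ge-C/s$. Lemma \ref{lem:trace} yields $\int\chi\D_Z\le Ch^2/s+o(1)\to0$, and Lemma \ref{lem:poincare} applies.

\emph{Case $q>2$.} Here $h^q=o(s)$, that is, $h^p=o(s^{p-1})$. We use a random competitor $Z'$. Independently for each $i$, with probability $\chi(z_i)$, we add to $z_i$ a uniformly distributed vector in $B_{4h}(0)$. For small $h$ the displaced particles remain in $\Omega$. The distance term of $\Psi$ increases by at most $C(h+h^p/s^{p-1})$, and the terms with $V$ and $W$ change by $O(h)$. Minimality of $Z$ therefore gives
\begin{equation}\label{eq:jitter}
\int F(u_Z)\le\E\int F(u_{Z'})+o(1).
\end{equation}

Put $u_\chi:=\sum_i\chi(z_i)\kk_i$ and $\tilde u:=(1-\chi)u_Z+\chi u_Z^*$. Then $\E u_{Z'}=u_Z-u_\chi+u_\chi^*$, and so $|\E u_{Z'}-\tilde u|\le ChA$. Each $u_{Z'}(x)$ is a sum of independent variables in $[0,C/M]$, with variance at most $CA(x)/M$. By Bernstein's inequality, all moments of $\delta:=|u_{Z'}-\tilde u|/A$ tend to $0$, uniformly in $x$. From \eqref{eq:holder} and \eqref{eq:doubling} we get
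\[
\E|F(u_{Z'})-F(\tilde u)|\le Cw(A)\,\E\big[(1+\delta)^r\sqrt\delta\,\big]=o(1)\,w(A).
\]
Outside a fixed compact set we have $u_{Z'}=\tilde u$. Hence \eqref{eq:wA}, \eqref{eq:jitter} and the convexity of $F$ give
\[
\int\chi\,\big(F(u_Z)-F(u_Z^*)\big)\dd x\le o(1).
\]
The left side differs from $\int\chi\J_Z$ by $\int(\chi-\chi^*)F(u_Z)=O(h)$. So $Z$ is flat.
\end{proof}

\begin{theorem}[Strong consistency]\label{thm:main}
Let $q\in(1,+\infty)$, let Assumption \ref{ass} hold, and take either wall. Suppose that
\[
\tau\downarrow0,\qquad nh^d\to+\infty,\qquad h^{\max\{2,q\}}/\tau\to0 .
\]
Then the following holds for all discrete solutions with well prepared initial data. In particular, it holds with probability $1$ if the initial data are i.i.d.\ samples from some $u^0\in\{\phi<+\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item Every subsequence has a further subsequence along which $Y(t)\rightharpoonup u_t$ for all $t\ge0$. Every such limit curve is locally absolutely continuous in $(\mathcal P_p(\R^d),\W_p)$, starts at $u^0$, and satisfies
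\begin{equation}\label{eq:EI}
\phi(u_t)+\frac1p\int_0^t|u'|^p\dd s+\frac1q\int_0^t\Sl(u_s)^q\dd s\le\phi(u^0)\qquad\text{for all }t\ge0 .
\end{equation}
\item Assume \eqref{eq:B}, or merely that \eqref{eq:chain} holds along the limit curve. Then this curve is a weak solution of \eqref{eq:pde}, equality holds in \eqref{eq:EI}, and $E(Y(t))\to\phi(u_t)$ along the subsequence for all $t\ge0$.
\end{enumerate}
For bounded $\Omega$ with the hard wall, the convergence holds in $\W_p$, and $\Sl=|\partial^-\phi|$.
\end{theorem}

\begin{proof}
Let $N:=\lceil t/\tau\rceil$. Summing the inequalities in Definition \ref{def:scheme} gives
\begin{equation}\label{eq:discreteEI}
E(Y(t))+\frac1p\int_0^{N\tau}|\dot Y|_p^p\dd s+\int_0^{(N-1)\tau}\frac{(E-E_\tau)(Y(s))}\tau\dd s\le E(Y^0)+\sum_{m\le N}\gamma^{(m)} .
\end{equation}
Both integrands are nonnegative, and $|Y(t)|_p\le|Y^0|_p+\int_0^{N\tau}|\dot Y|_p$. Since $p>1$, \eqref{eq:coercive} shows that $E(Y(t))$, $|Y(t)|_p$ and $\int_0^{N\tau}|\dot Y|_p^p$ are bounded, locally uniformly in $t$.

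Translating each kernel separately shows that $\W_p(u_Y,u_Z)\le|Y-Z|_p$. The refined Arzel\`a--Ascoli theorem \cite[Prop.~3.3.1]{AGS}, applied with the narrow topology, provides the convergent subsequences. By lower semicontinuity of $\W_p$, any limit curve is locally absolutely continuous, with $\int_0^t|u'|^p\le\liminf\int_0^t|\dot Y|_p^p$. Fatou's lemma and Proposition \ref{prop:slope} turn \eqref{eq:discreteEI} into
\begin{equation}\label{eq:limsup}
\limsup_{k\to+\infty}E(Y(t))+\frac1p\int_0^t|u'|^p\dd s+\frac1q\int_0^t\Sl(u_s)^q\dd s\le\phi(u^0).
\end{equation}
Since $\phi(u_t)\le\liminf E(Y(t))$, this proves (i).

Under \eqref{eq:B}, Proposition \ref{prop:chain} applies to the limit curve. Inserting \eqref{eq:chain} into \eqref{eq:EI} gives
\[
\int_0^t\!\!\int\Big(\frac1p|v|^p+\frac1q|\zeta_u|^q+\zeta_u\cdot v\Big)u\dd x\dd s\le0 .
\]
By Young's inequality the integrand is nonnegative, so it vanishes. This means $v=-j_q(\zeta_u)$, and equality holds in \eqref{eq:EI}. Then \eqref{eq:limsup} gives the convergence of the energies.

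For the last sentence of the theorem, the supports stay in a fixed compact set, and Proposition \ref{prop:relaxed} applies.
\end{proof}

Whenever the solution is unique, the whole sequence converges. This is the case, for instance, if $q=2$ and $\phi$ is $\lambda$-convex along geodesics \cite[Thm.~11.1.4]{AGS}.

\subsection{Exact Minimization with Arbitrary Time Step Sizes}\label{sec:exact}

Let $p=q=2$. We now also admit $\tau=0$, by which we mean the blob method
\begin{equation}\label{eq:ode}
\dot y_i=-n\nabla_iE(Y),\qquad i=1,\dots,n .
\end{equation}
Without a hard wall, this system is globally well posed by Lemma \ref{lem:trace}.

\begin{theorem}[No condition on the time step size]\label{thm:exact}
Let $q=2$ and let Assumption \ref{ass} hold. Let $\Omega=\R^d$, or take the soft wall. Suppose that the sample sizes are strictly increasing and that
\[
0\le\tau\to0,\qquad h\to0,\qquad nh^d\to+\infty .
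\]
Let $\gamma^{(m)}=0$ and $Y^0=(X_1,\dots,X_n)$. Here the $X_i$ are i.i.d.\ with density $u^0\in\{\phi<+\infty\}$, and $\int u^0\log^+u^0<+\infty$, which is automatic under \eqref{eq:B}. Then statements (i) and (ii) of Theorem \ref{thm:main} hold with probability $1$.
\end{theorem}

\begin{proof}
Almost surely the initial data are well prepared. The a priori bounds and the compactness in the proof of Theorem \ref{thm:main} used no relation between $h$ and $\tau$. For $\tau=0$ they follow from the identity
\begin{equation}\label{eq:odeEI}
E(Y(t))+\frac12\int_0^t\big(|\dot Y|_2^2+|n\nabla E(Y)|_2^2\big)\dd s=E(Y^0).
\end{equation}
So we only have to prove \eqref{eq:limsup}.

\emph{Step 1. Almost surely, $\int_0^T\!\int\D_{Y(t)}\dd x\dd t\to0$ for every $T\in\mathbb N$.}

Let $\mathsf g$ be the standard Gaussian density on $\R^{dn}$, and let $\Delta:=\sum_i\Delta_i$. If $\tau>0$, put $N:=\lceil T/\tau\rceil$ and $T':=N\tau$. If $\tau=0$, put $T':=T$. We claim that
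\begin{equation}\label{eq:liouville}
\int_{\R^{dn}}\mathsf g(Y(T'))\exp\Big(-n\int_0^{T'}\Delta E(Y(t))\dd t\Big)\dd Y^0\le1 .
\end{equation}
For $\tau=0$, the exponential is the Jacobian of the flow by Liouville's formula, and equality holds.

For $\tau>0$, the Euler--Lagrange equation reads $Y^{m-1}=\mathsf T(Y^m)$ with the $C^1$ map $\mathsf T:=\mathrm{id}+\tau n\nabla E$. Minimality makes $D\mathsf T(Y^m)$ positive semidefinite. Since $\lambda\le e^{\lambda-1}$ for each eigenvalue,
\[
0\le\det D\mathsf T(Y^m)\le\exp\big(\tau n\Delta E(Y^m)\big).
\]
The minimizer of $\Psi(\tau,Y,\cdot)$ is unique wherever the finite convex function $|Y|_2^2/(2\tau)-E_\tau(Y)$ is differentiable. The exceptional set $\mathcal N$ is a $\sigma$-compact null set, and so are its images under the iterates of $\mathsf T$. For $Y^0$ outside $\bigcup_{m<N}\mathsf T^m(\mathcal N)$, the first $N$ steps are unique. The corresponding endpoints $Y^N$ form a Borel set on which $\mathsf T^N$ is injective. The area formula for the substitution $Y^0=\mathsf T^N(Y^N)$ now gives \eqref{eq:liouville}.

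By \eqref{eq:liouville}, the integrand there divided by $\prod_iu^0(X_i)$ has expectation at most $1$. It exceeds $e^n$ with probability at most $e^{-n}$. By the Borel--Cantelli lemma, almost surely for all large $k$,
\[
-\int_0^{T'}\Delta E(Y(t))\dd t\le1+\frac1n\sum_i\log^+u^0(X_i)+\frac12|Y(T')|_2^2+\frac d2\log2\pi .
\]
The right side is bounded, by the law of large numbers and the a priori bounds. Multiply by $h^2$ and apply Lemma \ref{lem:trace} with $\chi\equiv1$. Its error is uniform in $t\in[0,T']$, because $Y(t_k)$ is tame for every bounded sequence $t_k$. The soft wall contributes $O(h)$. This completes Step 1.

\emph{Step 2. Proof of \eqref{eq:limsup}.}

It suffices to find, within any subsequence converging to $(u_t)$, a further subsequence along which \eqref{eq:limsup} holds. By Step 1 and Lemma \ref{lem:poincare}, we may assume that $Y(t)$ is flat for a.e.\ $t$. We may also assume that one of the following three cases holds throughout.

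If $h^2=o(\tau)$, then the proof of Theorem \ref{thm:main} applies. If $\tau=0$, then \eqref{eq:limsup} follows from \eqref{eq:odeEI}, Proposition \ref{prop:first}(ii) and Fatou's lemma.

Finally let $0<\tau\le Ch^2$. Fix $t$ such that $Y:=Y(t)$ is flat, and consider a subsequence along which $|\dot Y(t)|_2$ is bounded. Since $\dot Y(t)=-n\nabla E(Y)$, Proposition \ref{prop:first}(ii) gives $\Lambda_{u_Y}(\xi)\to\Lambda_{u_t}(\xi)$ for every $\xi\in C_c^\infty(\Omega;\R^d)$.

Let $Z_s$ arise from $Y$ by the flow of $-\xi$ for a time $s=s_k\le\tau$. The wall term does not change, and every particle moves by $O(\tau)=o(h)$. As $\K$ is Lipschitz, $|u_{Z_s}-u_Y|\le o(1)u_Y^*$. So $Z_s$ is tame, and \eqref{eq:holder} gives
\[
|\J_{Z_s}-\J_Y|+|L_F(u_{Z_s})-L_F(u_Y)|\le o(1)\,w(A).
\]
Thus $Z_s\rightharpoonup u_t$ is flat and $\Lambda_{u_{Z_s}}(\xi)\to\Lambda_{u_t}(\xi)$. By the mean value theorem and Proposition \ref{prop:first}(i),
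\[
\frac{E(Y)-E_\tau(Y)}\tau\ge\frac{E(Y)-E(Z_\tau)}\tau-\frac{|Z_\tau-Y|_2^2}{2\tau^2}\ \longrightarrow\ \Lambda_{u_t}(\xi)-\frac12\|\xi\|_{L^2(u_t)}^2 .
\]
The supremum of the limit over $\xi$ is $\frac12\Sl(u_t)^2$. Consequently, for every $\delta>0$ and a.e.\ $t$,
\[
\liminf_{k\to+\infty}\Big(\frac{(E-E_\tau)(Y(t))}\tau+\delta|\dot Y(t)|_2^2\Big)\ge\frac12\Sl(u_t)^2 .
\]
Apply Fatou's lemma and let $\delta\to0$, using that $\int_0^T|\dot Y|_2^2$ is bounded. With \eqref{eq:discreteEI}, this gives \eqref{eq:limsup}.
\end{proof}

\subsection{Optimality of the Conditions}\label{sec:sharp}

Let $d=1$, $\Theta\ge1$, $\kappa>0$ and $L:=2\Theta+5$. We take
\[
\Omega=(-L,L),\quad\K(x)=(1-|x|)^+,\quad F(s)=\tfrac\kappa2s^2,\quad W=0,\quad u^0(x)=2x\,1_{(0,1)}(x),
\]
with $V(x)=-x$ on $[-L-1,L+1]$ and the hard wall. Assumption \ref{ass} and \eqref{eq:B} hold.

We say that a sequence of discrete solutions \emph{fails} if, for each $t\in(0,1]$, every narrow limit point of $u_{Y(t)}$ has $\Sl=+\infty$. A limit curve then violates \eqref{eq:EI} and is not a weak solution. Note that any sequence of parameters violating \eqref{eq:sharp} has a subsequence as in (a) or (b) below, for some $\Theta$.

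\begin{theorem}[Necessity of \eqref{eq:sharp}]\label{thm:sharp}
Let $q\in(1,+\infty)$, $\tau\downarrow0$ and $h\to0$. Let $\kappa$ be sufficiently small, depending on $q$ and $\Theta$.
\begin{enumerate}[label=(\alph*)]
\item If $nh\le\Theta$, then the scheme with exact minimizers and i.i.d.\ initial data fails almost surely.
\item If $nh\to+\infty$ and $\tau\le\Theta h^{\max\{2,q\}}$, then there are failing discrete solutions with exact minimizers and well prepared initial data.
\item If moreover $nh^5\ge1$ in (b), then almost surely there are failing discrete solutions in the sense of Definition \ref{def:scheme} that start from the i.i.d.\ sample.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we show the following for $t\in(0,1]$: the rightmost particle lies in $[0,L-1]$, and for each $\epsilon\in(0,1)$ a mass of at least $\epsilon$ lies within $C\epsilon+o(1)$ of it. A limit measure then vanishes to the right of some $b\in\Omega$ and gives mass at least $\epsilon$ to $[b-C\epsilon,b]$. It has no density that is continuous at $b$. Since $W^{1,1}(\Omega)\subset C(\Omega)$, this implies $\Sl=+\infty$.

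We use that $n\nabla_i\bar E(Z)=\psi'(z_i)-1$, where $\psi:=\kappa\K_h*u_Z$.

(a) By strict convexity of $|\cdot|^p$, minimizers preserve the order of the particles, up to relabelling coinciding ones. Label them increasingly and put $v_i:=(z_i-y_i)/\tau$. The function $\K*\K$ is even, nonincreasing on $[0,+\infty)$ and supported in $[-2,2]$.

If $z_{i+1}-z_i>2h$, then $\psi'(z_i)\le0\le\psi'(z_{i+1})$. Varying $z_i$ to the right and $z_{i+1}$ to the left gives $v_i\ge1\ge v_{i+1}$, so this gap has not grown in the last step. Hence no gap ever exceeds its initial length by more than $2h$. The order statistics satisfy $X_{(i)}=\sqrt{i/n}+o(1)$ uniformly, almost surely. Therefore
\[
z_n-z_i\le(1+2\Theta)(1-i/n)+o(1).
\]
The same variations show that $v_1\le1$ and $v_n\ge0$. So $0\le z_n\le3+2\Theta+o(1)$ for $t\le1$, as required.

(b) We group the particles into $N$ clusters of masses $a_j$, placed at points $c_1<\dots<c_N$. Put $S_j:=a_1+\dots+a_j$ and $\ell_j:=c_{j+1}-c_j$.

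\emph{Initial data.} Starting from $S_N=1$, define downwards
\[
a_j:=\min\big\{S_j,\ \lceil2nh\sqrt{S_j}\,\rceil/n\big\},\qquad S_{j-1}:=S_j-a_j,
\]
where $N$ is the number of steps needed to reach $0$. For large $k$ we have $a_j\le3h$. For $j\ge2$ we have $a_j\ge2h\sqrt{S_j}$, and hence $\sqrt{S_j}-\sqrt{S_{j-1}}\ge h$. It follows that
\begin{equation}\label{eq:masses}
h(N-j)\le1-S_j\quad(j\ge1),\qquad a_ja_{j+1}\ge4h^2S_j\quad(1\le j<N).
\end{equation}
For $j=1$ the second inequality uses $a_1=S_1$ and $a_2\ge4h^2$. Set
\[
c_N:=1,\qquad\ell_j:=h\Big(2-2h\sqrt{S_j/(a_ja_{j+1})}\Big)\in[h,2h),
\]
and call the resulting configuration $Z^0$.

For each $\epsilon>0$, uniformly on $\{S_j\ge\epsilon\}$, we have $a_j\sim2h\sqrt{S_j}$ and $\ell_j\sim h\sim\sqrt{S_{j+1}}-\sqrt{S_j}$. Hence $c_j=\sqrt{S_j}+o(1)$ there. Since
\begin{equation}\label{eq:tiling}
\sum_{l\in\mathbb Z}\K(\cdot-l)\equiv1,
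\end{equation}
we get $u_{Z^0}\to u^0$ locally uniformly on $(0,1)$. As $u_{Z^0}\le3$, the convergence also holds in $L^2(\R)$. So $Z^0$ is well prepared.

\emph{Motion of the clusters.} We have $\K*\K(x)=\frac16((2-x)^+)^3$ for $x\ge1$. As long as all $\ell_j\ge h$, the energy of the clusters and its gradient therefore agree, up to an additive constant, with those of the convex function
\[
\mathcal E(c):=\sum_{j<N}\frac{\kappa a_ja_{j+1}}{6h}\big((2-\ell_j/h)^+\big)^3-\sum_ja_jc_j .
\]
Let $c^m$ minimize $\mathcal E(c)+\sum_ja_j|c_j-c_j^{m-1}|^p/(p\tau^{p-1})$ over $\R^N$. The velocities $v_j^m:=(c_j^m-c_j^{m-1})/\tau$ satisfy $j_p(v_j^m)=f_j^m$, where
\[
f_j:=1+\frac{\pi_{j-1}-\pi_j}{a_j},\qquad\pi_j:=\frac{\kappa a_ja_{j+1}}{2h^2}\big((2-\ell_j/h)^+\big)^2,\qquad\pi_0:=\pi_N:=0 .
\]
Initially $\pi_j=2\kappa S_j$ for $j<N$, so $\min_jf_j^0=1-2\kappa$.

If $j$ minimizes $f_j^m$, then cluster $j$ is the slowest in step $m$. So $\ell_j$ has not decreased and $\ell_{j-1}$ has not increased, which gives $f_j^m\ge f_j^{m-1}$. Thus $f_j^m\ge1-2\kappa$ for all $j$ and $m$. Summation over $j$ gives $\pi_j^m\le2\kappa S_j$, and then \eqref{eq:masses} gives $\ell_j^m\ge h$.

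If $\ell_j^m\ge2h$, then $f_j^m\ge1\ge f_{j+1}^m$, so $\ell_j$ has not increased. Hence $\ell_j^m\le2h$ for all $m$, and $c_N^m-c_j^m\le2(1-S_j)$ by \eqref{eq:masses}. All velocities are positive and $v_1^m\le1$. So for $t\le1$ the clusters stay in $[-1,4+\tau]$, and $c_N\ge1$. These are the properties stated at the beginning of the proof.

\emph{Splitting a cluster does not lower $\Psi$.} Let $Z^m$ be the configuration given by $c^m$, and let $\psi:=\kappa\K_h*u_{Z^m}$. As $u_{Z^m}\le3$, we have $|\psi'|\le6\kappa/h$ and $|\psi''|\le12\kappa/h^2$. Convexity of $F$ gives, for every $Z$,
\begin{equation}\label{eq:linearize}
E(Z)-E(Z^m)\ge\frac1n\sum_i\big(\psi(z_i)-z_i-\psi(z_i^m)+z_i^m\big).
\end{equation}
So it suffices to show that $c_j^m$ minimizes the coercive function
\[
z\mapsto\psi(z)-z+\frac{|z-c_j^{m-1}|^p}{p\tau^{p-1}} .
\]
It is a critical point, because $\psi'(c_j^m)=1-f_j^m$. Write $v:=v_j^m$. If $c_j^{m-1}+\tau v'$ is any critical point, then
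\[
|j_p(v')-j_p(v)|\le12\kappa\tau h^{-2}|v'-v| .
\]
For $q\le2$, the left side is at least $c(p)|v'-v|$, since $v^{p-1}\ge1-2\kappa\ge\frac12$. For $q>2$, we have $|v|^{p-1},|v'|^{p-1}\le1+6\kappa/h\le1/h$, so the left side is at least $(p-1)h^{q-2}|v'-v|$. In both cases the bound on $\tau$ forces $v'=v$ when $\kappa$ is small.

Thus $Z^m$ is an exact minimizer among all configurations. After time $1$ we continue with arbitrary exact minimizers. This proves (b).

(c) We steer the sample to $Z^0$ in time $o(1)$ with total error $o(1)$, and then continue as in (b). Let $Y_\theta:=(1-\theta)X+\theta Z^0$, $\theta\in[0,1]$, where $X$ is the ordered sample.

By the Dvoretzky--Kiefer--Wolfowitz inequality for the uniform variables $X_i^2$, almost surely
\[
\max_i\big|X_{(i)}-\sqrt{i/n}\big|\le(\log n/n)^{1/4}=o(h)\qquad\text{for large }n.
\]
Since $nh^2\ge1$, we have $\sqrt{S_j}-\sqrt{S_{j-1}}\le3h$. Since also $\sqrt{S_j}\ge(j-1)h$, both $\ell_j$ and $\sqrt{S_{j+1}}-\sqrt{S_j}$ equal $h(1+O(1/j))$. Hence $|c_j-\sqrt{S_j}|\le Ch(1+\log(N/j))$, and $|X-Z^0|_p\le Ch$.

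In $Y_\theta$, the particles of cluster $j$ fill, up to $o(h)$, an interval of length at most $3h$ with right endpoint $(1-\theta)\sqrt{S_j}+\theta c_j$. These endpoints are at least $h$ apart, so $u_{Y_\theta}\le C$. Near a point $x\in(0,1)$, consecutive groups are asymptotically translates of each other by $h$, and each has mass $2hx(1+o(1))$. By \eqref{eq:tiling}, $u_{Y_\theta}\to u^0$ locally uniformly on $(0,1)$, uniformly in $\theta$.

Consequently $\psi:=\kappa\K_h*u_{Y_\theta}$ and $h\psi'$ are bounded, and $h\psi'\to0$ locally uniformly on $(0,1)$. For the particles $y_i$ of $Y_\theta$, let $\lambda_i:=\sup_z|\psi(z)-\psi(y_i)|/|z-y_i|$. Then $h\lambda_i$ is bounded, and it tends to $0$ uniformly for $y_i$ in compact subsets of $(0,1)$. By \eqref{eq:linearize} with $Y_\theta$ in place of $Z^m$, and by Young's inequality,
\[
(E-E_\tau)(Y_\theta)\le\frac\tau{qn}\sum_i(1+\lambda_i)^q\le\tau(\epsilon/h)^q
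\]
for some $\epsilon=\epsilon_k\to0$ that does not depend on $\theta$. We may take $\epsilon\ge h$.

Now traverse the segment from $X$ to $Z^0$ in $J:=\lceil h^q/(\epsilon\tau)\rceil$ equal steps. As $\tau\le\Theta h^q$, we have $J\tau\le Ch^q/\epsilon\to0$. The errors of these steps add up to at most
\[
E(Z^0)-E(X)+\frac{Ch^p}{(J\tau)^{p-1}}+J\tau\Big(\frac\epsilon h\Big)^q\le o(1)+C\epsilon^{p-1}+C\epsilon^{q-1}\to0,
\]
because both $X$ and $Z^0$ are well prepared.
\end{proof}

\begin{remark}[The condition $nh^d\to+\infty$ in every dimension]
Let $\Omega=\R^d$ and $F(s)=s^m/(m-1)$ with $m>1$, and suppose that $nh^d\le\Theta$. Then $|\{u_Z>0\}|\le\Theta|B_1|$. By uniform convexity, a recovery sequence converges strongly in $L^m$. So a density that is positive on a set of larger measure has no recovery sequence. Thus $nh^d\to+\infty$ is already necessary for $\Gamma$-convergence of the energies, as conjectured in \cite[Rem.~1.1]{DGW}.
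\end{remark}

\begin{remark}[What is not covered]
Parts (b) and (c) of Theorem \ref{thm:sharp} do not use the wall. Hence Theorem \ref{thm:exact} extends neither to all well prepared data nor to all admissible errors. We do not know whether it extends to $q\ne2$ or to the hard wall. Condition \ref{A4} is more restrictive than the hypotheses on $F$ and $\K$ in \cite{F23}; for example, it excludes the triangular kernel for the heat equation. Fourth order equations, to which the abstract theorem of \cite{F23} also applies, are not treated here.
\end{remark}

\end{document}
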